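\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{fullpage}

\title{Hausdorff dimension of badly approximable targets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\Bad}{\mathrm{Bad}}

\begin{document}

\begin{abstract}
Let $\alpha$ be irrational. Bugeaud, Kim, Lim and Rams proved that the targets $x$ with
\[
\liminf_{|n|\to\infty}|n|\cdot\|n\alpha-x\|\ge\ep
\]
form a set of Hausdorff dimension one for some $\ep>0$ exactly when $\alpha$ is singular on average. We give a short, self-contained proof. For the lower bound on the dimension, we write every point of the circle as the sum of such a target and an element of a small explicit set. For the upper bound, we trim the ends of the components of a neighbourhood. The proof also bounds the dimension from both sides for every $\alpha$, and improves the admissible constant from $1/432$ to $1/324$.
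\end{abstract}

\maketitle

\section{Introduction and results}

Let $\alpha$ be an irrational number and write $\|z\|$ for the distance from $z$ to $\Z$. By a theorem of Minkowski \cite{Min}, the quantity
\[
\liminf_{|n|\to\infty}|n|\cdot\|n\alpha-x\|
\]
is at most $1/4$ for every real $x$ outside $\Z\alpha+\Z$. It vanishes for almost every $x$, as shown by Kim \cite{Kim}, but it is positive on a set of Hausdorff dimension one \cite{BHKV}. None of these statements depends on the choice of $\alpha$. The arithmetic of $\alpha$ becomes visible once we fix $\ep>0$ and consider
\[
\Bad^\ep(\alpha):=\Bigl\{x\in[0,1] : \liminf_{|n|\to\infty}|n|\cdot\|n\alpha-x\|\ge\ep\Bigr\}.
\]

\subsection{The criterion for full dimension}

Lim, de Saxc\'e and Shapira \cite{LSS} showed that, for almost every $\alpha$, all these sets have dimension less than one. The exceptional numbers $\alpha$ were determined by Bugeaud, Kim, Lim and Rams \cite[Theorem 1.1]{BKLR}. The purpose of this note is to give a simpler proof of their theorem.

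Let $p_k/q_k$, $k\ge0$, be the convergents of $\alpha$, so that $1=q_0\le q_1<q_2<\cdots$. Given $c>0$, call an integer $\ell\ge1$ \emph{$c$-exceptional} if
\[
\|q\alpha\|>c\,2^{-\ell}\quad\text{for every integer $q$ with } 0<q\le 2^\ell ,
\]
and let $f_c(N)$ be the number of $c$-exceptional integers up to $N$. The number $\alpha$ is \emph{singular on average} if $f_c(N)/N\to0$ as $N\to\infty$, for every $c>0$.

\begin{thm}[Bugeaud, Kim, Lim and Rams]\label{thm:main}
For an irrational number $\alpha$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] There is $\ep>0$ such that $\dim_H\Bad^\ep(\alpha)=1$.
\item[(ii)] The sequence $q_k^{1/k}$ tends to infinity.
\item[(iii)] The number $\alpha$ is singular on average.
\end{enumerate}
When they hold, $\dim_H\Bad^\ep(\alpha)=1$ for every $\ep$ in $(0,1/324]$.
\end{thm}

The range obtained in \cite{BKLR} is $0<\ep<2^{-4}\cdot3^{-3}=1/432$. We derive the assertions on dimension from two inequalities valid for all $\alpha$. Put
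\[
\beta:=\limsup_{k\to\infty}\frac{k}{\log q_k}.
\]
Since $q_{k+2}\ge2q_k$, we have $0\le\beta\le2/\log2<3$. Condition (ii) says that $\beta=0$.

\begin{thm}\label{thm:bounds}
Let $\alpha$ be an irrational number.
\begin{enumerate}
\item[(a)] If $0<\ep\le1/324$, then $\dim_H\Bad^\ep(\alpha)\ge1-\beta\log3$.
\item[(b)] If $0<\ep\le1$, then $\dim_H\Bad^\ep(\alpha)\le1-\beta\ep/16$.
\end{enumerate}
\end{thm}

Part (a) shows that (ii) implies (i), with the stated range of $\ep$. Part (b) gives the converse, because $\Bad^\ep(\alpha)$ grows when $\ep$ decreases. We prove Theorem~\ref{thm:bounds} in Section~2 and the equivalence of (ii) and (iii) in Section~3. From the theory of continued fractions we use only that
\begin{equation}\label{eq:cf}
\gcd(p_k,q_k)=1,\qquad 0<|q_k\alpha-p_k|<\frac1{q_{k+1}},\qquad q_{k+2}\ge2q_k\qquad(k\ge0).
\end{equation}
About Hausdorff dimension we use only its definition and its countable stability.

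\subsection{Earlier proofs}

In \cite{BKLR}, the implication (ii) $\Rightarrow$ (i) takes three steps. A lacunary subsequence of $(q_k)$ with controlled gaps is extracted. A Cantor set is built on it, and its dimension is estimated by the mass distribution principle, which yields a case of a theorem of Erd\H os and Taylor \cite{ET}. Finally, a transference inequality places this set in $\Bad^\ep(\alpha)$.

We use the same inequality. Its application along a lacunary sequence to produce badly approximable targets is classical; see \cite[Chapter V]{Cas} and \cite{BL,BHKV}. Our Proposition~\ref{prop:sum} condenses that classical construction into one induction. The new observation is that the construction can start from any point and always moves it by an element of one small set $D$. The targets obtained therefore fill the circle after adding $D$, so they cannot have small dimension. No branching has to be counted and no measure has to be constructed. The last step is an instance of Tricot's inequality for the dimension of a product \cite{Tri}, which we check directly. Decompositions into sums have been used for other Diophantine sets, for example by Schleischitz \cite{Sch}.

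For (i) $\Rightarrow$ (ii), the proof in \cite{BKLR} describes the nested partitions of the circle by orbit segments, passes to a subsequence depending on $\ep$, and counts the intervals of one partition that are lost inside each interval of the previous one. We keep its underlying idea, that the set has holes at each scale $1/q_k$, but replace the partitions, the subsequence and the counting by the single inequality \eqref{eq:trim}. Deducing a drop in dimension from holes at many scales is the principle of mean porosity of Koskela and Rohde \cite{KR}. Koivusalo and Ward \cite{KW} recently applied the theorem of \cite{KR} to badly approximable targets, and obtained a bound for the packing dimension which on the circle is linear in $\ep$, like ours. Their general bound involves the lower density of the scales with holes, whereas the failure of (ii) provides only positive upper density.

The equivalence of (i) and (iii) was extended to real matrices by Kim, Kim and Lim \cite{KKL}, using entropy rigidity in one direction and a modification of the sequence of best approximations from \cite{BL} in the other; see \cite{KLP} for function fields. We consider only real numbers. The equivalence of (ii) and (iii) is already elementary in \cite[Section 4]{BKLR}, and our Section~3 is a shortened form of that argument.

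\section{Badly approximable targets and the growth of denominators}

This section contains the proof of Theorem~\ref{thm:bounds}. We regard $\Bad^\ep(\alpha)$ as a subset of the circle $\T=\R/\Z$, and write $|A|$ for the Lebesgue measure of $A\subset\T$.

\subsection{Lower bound using a sum of two sets}

Set
\begin{align*}
B&:=\Bigl\{x\in\T : \|n\alpha-x\|\ge\frac1{324|n|}\ \text{ for every integer } n\ne0\Bigr\},\\
D&:=\Bigl\{\sum_{k\ge0}\frac{e_k}{3q_k} : e_k\in\{-1,0,1\}\Bigr\}\subset\T.
\end{align*}
By \eqref{eq:cf}, we have
\begin{equation}\label{eq:tail}
\sum_{j\ge k}\frac1{q_j}\le\frac2{q_k}+\frac2{q_{k+1}}\le\frac4{q_k}.
\end{equation}
In particular $D$ is compact, being a continuous image of the compact space of sequences $(e_k)$.

\begin{prop}\label{prop:sum}
For every irrational $\alpha$, we have $B+D=\T$.
\end{prop}

\begin{proof}
Fix $y\in\T$. We claim that, for every real $X>0$, there is a point
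\[
z=y+\sum_{k\,:\,q_k\le X}\frac{e_k}{3q_k},\qquad e_k\in\{-1,0,1\},
\]
such that
\begin{equation}\label{eq:claim}
\|n\alpha-z\|\ge\frac1{324|n|}+\frac1{9X}\qquad\text{whenever } 0<|n|\le\frac X9 .
\end{equation}
For $X<1$ take $z=y$. By induction on the least $m\ge0$ with $X<4^m$, we may assume that $X\ge1$ and that the claim holds for all values up to $X/4$.

Let $q$ be the largest $q_k$ not exceeding $X$, so that $\|q\alpha\|<1/X$, and let $z'$ be a point given by the claim for $q/4$. The three points $qz'+e/3$, with $e\in\{-1,0,1\}$, are equally spaced on $\T$. Hence we can choose $e$ so that
\[
z:=z'+\frac e{3q}\qquad\text{satisfies}\qquad\|qz\|\ge\frac13 .
\]
This point has the required form, since $z'$ involves only denominators $q_k\le q/4$. If $0<|n|\le q/36$, the induction hypothesis gives
\[
\|n\alpha-z\|\ge\frac1{324|n|}+\frac4{9q}-\frac1{3q}=\frac1{324|n|}+\frac1{9q}.
\]
If $q/36<|n|\le X/9$, the triangle inequality $\|qz\|\le q\|n\alpha-z\|+|n|\cdot\|q\alpha\|$ gives
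\[
\|n\alpha-z\|\ge\frac1q\Bigl(\frac13-\frac19\Bigr)=\frac2{9q}>\frac1{324|n|}+\frac1{9q}.
\]
As $q\le X$, the claim is proved.

All the points $z$ lie in the compact set $y+D$. By \eqref{eq:claim}, any of their limit points as $X\to\infty$ belongs to $B$. Thus $y+D$ meets $B$, and $y\in B+D$ because $D=-D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds} (a)]
Since $B\subset\Bad^\ep(\alpha)$, it suffices to show that $\dim_HB\ge1-t$ whenever $\beta\log3<t<1$. By the definition of $\beta$, there is a constant $C$ with $3^{k+1}\le Cq_k^t$ for all $k\ge0$.

Let $I$ be an arc with $0<|I|<1$, and choose $k$ with $1/q_{k+1}\le|I|<1/q_k$. Fixing $e_0,\dots,e_k$ and using \eqref{eq:tail}, we cover $D$ by $3^{k+1}$ arcs of length at most $8/(3q_{k+1})\le3|I|$. Therefore
\[
|I+D|\le3^{k+1}\cdot4|I|\le4Cq_k^t\,|I|\le4C\,|I|^{1-t}.
\]
If such arcs $I_1,I_2,\dots$ cover $B$, then the sets $I_j+D$ cover $\T$, by Proposition~\ref{prop:sum}. Hence $\sum_j|I_j|^{1-t}\ge1/(4C)$, and $\dim_HB\ge1-t$.
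\end{proof}

\subsection{Upper bound using shrinking neighbourhoods}

For $1\le j\le q_k$, the differences $j\alpha-jp_k/q_k$ are nonzero, have the same sign, and are less than $1/q_k$ in absolute value. Since $jp_k$ runs through all residues modulo $q_k$, each arc $(i/q_k,(i+1)/q_k)$ contains one of the points $j\alpha$. Rotating by $q_k\alpha$, we see that, for $q_k\ge3$,
\begin{equation}\label{eq:dense}
\text{every open arc of length $2/q_k$ contains a point $n\alpha$ with $q_k<n\le2q_k$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:bounds} (b)]
The set $\Bad^\ep(\alpha)$ is contained in the union, over the integers $N\ge3$, of the sets
\[
E_N:=\Bigl\{x\in\T:\|n\alpha-x\|\ge\frac{\ep}{2n}\ \text{ for all } n>N\Bigr\}.
\]
So it suffices to show that $\dim_HE_N\le1-t$ whenever $E_N$ is nonempty and $0<t<\beta\ep/16$.

Put $r_k:=\ep/(4q_k)$, and let $U_k$ be the set of points at distance less than $r_k$ from $E_N$. Suppose that $q_k\ge N$. By the definition of $E_N$, no point $n\alpha$ with $q_k<n\le2q_k$ lies in $U_k$. In view of \eqref{eq:dense}, every connected component $J$ of $U_k$ is an open arc with
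\[
2r_k\le|J|\le\frac2{q_k}.
\]
The endpoints of $J$ are at distance at least $r_k$ from $E_N$, and $r_{k+2}\le r_k/2$. Hence the subset $U_{k+2}$ of $U_k$ misses an arc of length $r_k/2$ at each end of $J$. These two arcs have total length $r_k\ge\ep|J|/8$. Summing over $J$, we get
\begin{equation}\label{eq:trim}
|U_{k+2}|\le\Bigl(1-\frac\ep8\Bigr)|U_k|.
\end{equation}
It follows that $|U_k|\le C\exp(-\ep k/16)$, with $C$ independent of $k$. The components $J$ of $U_k$ cover $E_N$, have length at most $2/q_k$, and satisfy
\[
\sum_J|J|^{1-t}\le(2r_k)^{-t}\,|U_k|\le C\Bigl(\frac2\ep\Bigr)^t\exp\Bigl(t\log q_k-\frac{\ep k}{16}\Bigr).
\]
Since $t<\beta\ep/16$, the right-hand side tends to $0$ along a sequence of indices for which $k/\log q_k\to\beta$. Thus $\dim_HE_N\le1-t$.
\end{proof}

\section{On singularity on average and the growth of denominators}

It remains to show that Conditions (ii) and (iii) of Theorem~\ref{thm:main} are equivalent. As in \cite[Section 4]{BKLR}, the point is that the exceptional integers lie near the numbers $\log_2q_j$.

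\begin{prop}
We have $\beta=0$ if and only if $f_c(N)/N\to0$ for every $c>0$.
\end{prop}

\begin{proof}
Assume that $\beta=0$. Since $f_c(N)$ is non-increasing in $c$, we may take $c<1$. If $\ell$ is $c$-exceptional and $q_{j-1}\le2^\ell<q_j$, then $c\,2^{-\ell}<\|q_{j-1}\alpha\|<1/q_j$, so that $cq_j<2^\ell<q_j$. For each $j\ge1$, this leaves at most $1+\log_2(1/c)$ values of $\ell$. Hence, for large $N$ and with $k$ defined by $q_{k-1}\le2^N<q_k$, we have
\[
\frac{f_c(N)}N\le\bigl(1+\log_2(1/c)\bigr)\,\frac{k}{\log_2q_{k-1}},
\]
which tends to $0$ as $N\to\infty$.

Conversely, for $j\ge4$ we have $q_j\ge4$, so there is an integer $\ell_j\ge1$ with $q_j/4<2^{\ell_j}\le q_j/2$. If $0<q\le2^{\ell_j}$, then $q_j$ does not divide $qp_j$, and \eqref{eq:cf} gives
\[
\|q\alpha\|\ge\Bigl\|\frac{qp_j}{q_j}\Bigr\|-q\,\Bigl|\alpha-\frac{p_j}{q_j}\Bigr|\ge\frac1{q_j}-\frac1{2q_j}>\frac18\,2^{-\ell_j}.
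\]
Thus $\ell_j$ is $\frac18$-exceptional. The sequence $(\ell_j)$ is non-decreasing and takes each value at most twice, because $q_{j+2}\ge2q_j$. Consequently,
\[
\frac{k-3}{2\log_2q_k}\le\frac{f_{1/8}(\ell_k)}{\ell_k}\qquad(k\ge4).
\]
If $f_{1/8}(N)/N\to0$, it follows that $\beta=0$.
\end{proof}

Together with Theorem~\ref{thm:bounds}, this proves Theorem~\ref{thm:main}.

\end{document}
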